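\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\spnewtheorem*{runningexample}{Running Example}{\itshape}{\rmfamily}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPTIME}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\eopt}{\epsilon_{\mathrm{opt}}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mrg}{\mathbin{\square}}

\begin{document}
\title{Reactive Control Improvisation in Stochastic and Concurrent Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Reactive control improvisation asks for a controller that always meets a hard specification, usually meets a soft one, and generates no behavior with probability above a given bound.
Fremont and Seshia characterized realizability by two numbers called widths, assuming a deterministic, turn-based, fully observed game.
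We remove all three assumptions.
The two widths become the endpoints of a family of \emph{graded widths}, which decides realizability in every finite game.
For specifications given by deterministic finite automata we then determine the complexity of the problem.
It is \PSPACE-complete for turn-based stochastic games, even with no adversary.
It is \EXPTIME-complete once moves are simultaneous, even with no chance.
Nevertheless, all fully observed games admit a fully polynomial approximation scheme, whose controllers meet the hard and randomness constraints exactly and violate the soft specification at most $1+\delta$ times as often as necessary.
\end{abstract}

\section{Introduction}

A patrolling robot or a protocol tester must be correct whatever its environment does, and is more useful if it is also hard to predict.
\emph{Reactive control improvisation} (RCI), introduced by Fremont and Seshia \cite{rci} as a reactive form of control improvisation \cite{ci}, makes both demands part of the specification.
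Against every adversary, the play must lie in a set $I$ with probability $1$, it must lie in a subset $A$ with probability at least $1-\epsilon$, and no single play may have probability above $\rho$.
The main theorem of \cite{rci} says that this is possible exactly when
\begin{equation}\label{eq:fs}
W(I)\ge 1/\rho \qquad\text{and}\qquad W(A)\ge(1-\epsilon)/\rho ,
\end{equation}
where the \emph{width} $W(X)$ is the number of plays in $X$ that the controller can keep available.
It leads to a polynomial-time synthesis algorithm for automata and a polynomial-space one for temporal logics.

That theorem assumes that the game has no chance moves, that the players take turns, and that both see everything.
Each assumption excludes natural applications:
\begin{itemize}
\item A robot's actuators slip, and a tester's packets are lost, at random.
\item Two vehicles move at the same time, neither knowing the other's choice.
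\item A black-box tester cannot see the state of the system it is testing.
\end{itemize}

The closest earlier work is by Vazquez-Chanlatte, Junges, Fremont, and Seshia \cite{erci}.
They treat turn-based stochastic games, but replace the bound $\rho$ by a lower bound on causal entropy.
Entropy is also the measure used by Savas et al.\ \cite{savas} for Markov decision processes (MDPs).
It is an average over plays, and so gives a different guarantee from a bound on every play.
Gittis, Vin, and Fremont \cite{lqci} keep such bounds and add costs and labels, but their problem is not reactive.
We know of no earlier algorithm or complexity classification for the original RCI problem once any of the three assumptions is dropped.

This paper solves that problem with none of them.
One conclusion of \cite{rci} was that asking for randomness does not raise the complexity of synthesis.
We find that this stops being true as soon as the environment can toss a fair coin, but that in fully observed games the added difficulty lies entirely in the precision demanded of $\epsilon$.
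Our contributions are:
\begin{itemize}
\item A realizability criterion for all finite games that specializes to \eqref{eq:fs} (Sec.~\ref{sec:existence});
\item An exact exponential-time scheme for all games, and a fully polynomial approximation scheme for fully observed ones (Sec.~\ref{sec:generic});
\item An exact scheme for turn-based stochastic games, running in polynomial space, and in polynomial time when plays contain logarithmically many coin tosses, together with \PSPACE-hardness for MDPs (Sec.~\ref{sec:turn});
\item \EXPTIME-hardness for deterministic games with simultaneous moves (Sec.~\ref{sec:concurrent}).
\end{itemize}
Section~\ref{sec:conclusion} tabulates the results.
Every proof marked as a sketch is given in full in Appendix~\ref{app}.

\section{Background}

\subsection{Notation}

The empty word is $\lambda$, and $(x)_+=\max(x,0)$.
A \emph{specification} $\mathcal X$ is a finite description of a language $L(\mathcal X)$.
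As in \cite{rci}, PSA denotes specifications whose membership problem is decidable in polynomial space.
This covers deterministic finite automata (DFAs), nondeterministic automata, context-free grammars, LTL, and LDL.

A convex function on an interval $[0,w]$ is taken to be $+\infty$ beyond $w$.
The \emph{merge}, or infimal convolution, of two such functions is
$(f\mrg g)(x)=\min\{f(x_1)+g(x_2): x_1+x_2=x,\ x_1,x_2\ge 0\}$.
For piecewise linear functions vanishing at $0$, it is obtained by sorting the pieces of both by slope.

The Exponential Time Hypothesis (ETH) implies that 3-SAT with $k$ variables and $m$ clauses cannot be solved in time $2^{o(k+m)}$ \cite{ipz}.

\subsection{Synthesis Games}

\begin{definition}
An \emph{arena} has a finite set of states, one of them initial.
Each state $q$ has nonempty finite sets $U(q)$ of our moves and $V(q)$ of adversary moves, and rational transition probabilities $p(q'|q,u,v)$.
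In a \emph{round} the players choose $u$ and $v$ simultaneously, the next state $q'$ is drawn, and the \emph{letter} $(u,v,q')$ is produced.
The set of letters is $\Sigma$.
We observe a letter $a$ as $o_1(a)$ and the adversary observes it as $o_2(a)$.
A player's observation determines that player's move in $a$ and that player's move set at $q'$.
\end{definition}

Fix a window length $n\ge1$.
A \emph{history} is a word of length at most $n$ produced by transitions of positive probability, and a \emph{play} is a history of length $n$.
We write $N(h,u,v)$ for the letters that can follow $h$ under the moves $u,v$, and $p(a|h)$ for the transition probability of such a letter.
The product of the transition probabilities along $h$ is $\nu(h)$.

A player's \emph{view} of $h$ is the word $o_i(h)$, and a \emph{strategy} assigns to each view a distribution on the available moves.
Let $r_\sigma(h)$ be the product of the probabilities that $\sigma$ gives to its player's moves along $h$.
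Our strategy $\sigma$ and an adversary $\tau$ generate a play $\pi$ with probability
$P_{\sigma,\tau}(\pi)=r_\sigma(\pi)\,r_\tau(\pi)\,\nu(\pi)$.

An arena is \emph{observable} if $o_1$ and $o_2$ are the identity, and \emph{deterministic} if all transition probabilities are $0$ or $1$.
An observable arena is \emph{turn-based} if in each state some player has only one move.
It is an \emph{MDP} if that player is always the adversary.
The games of \cite{rci} are deterministic and turn-based.

\section{Problem Definition}

\subsection{Motivating Example}

Suppose a drone must stay clear of obstacles, and should preferably finish its patrol on time.
In a game without chance, a route either guarantees timely arrival or fails to, so counting two kinds of route is enough.
With wind, a route may arrive on time with any probability, and the planner has many grades of route among which to spread its choices.

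\begin{runningexample}
There is one round and no adversary, and all plays lie in $I$.
A \emph{safe} move yields a play in $A$, and a \emph{slow} move yields a play outside $A$.
A \emph{windy} move yields two equally likely plays, only one of them in $A$.
For $\rho=1/2$, choosing safe or windy with probability $1/2$ each leaves $A$ with probability $1/4$.
Only one play in $A$ can be guaranteed, so \eqref{eq:fs} would wrongly demand $\epsilon\ge1/2$.
\end{runningexample}

\subsection{Reactive Control Improvisation}

Apart from the arena, the definitions are those of \cite{rci}.

\begin{definition}
An \emph{RCI instance} $\C$ consists of an arena, specifications $\mathcal H$ and $\mathcal S$, a length $n$ in unary, and rationals $\epsilon\in[0,1]$ and $\rho\in(0,1]$ in binary.
Let $I$ be the set of plays in $L(\mathcal H)$, and let $A=I\cap L(\mathcal S)$.
A strategy $\sigma$ is \emph{improvising} if for every $\tau$:
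\begin{description}
\item[Hard constraint:] $P_{\sigma,\tau}(I)=1$;
\item[Soft constraint:] $P_{\sigma,\tau}(A)\ge1-\epsilon$;
\item[Randomness:] $P_{\sigma,\tau}(\pi)\le\rho$ for all $\pi\in I$.
\end{description}
The instance is \emph{realizable} if such a strategy exists.
An \emph{improviser} is a probabilistic algorithm with finite expected runtime that implements one.
\end{definition}

An \emph{improvisation scheme} returns an improviser for each realizable instance and rejects the others.
A resource bound on a scheme applies also to the improvisers it returns, with time measured in expectation.
The \emph{error} of $\sigma$ is $\max_\tau(1-P_{\sigma,\tau}(A))$.
We write $\eopt$ for the least error compatible with the hard and randomness constraints.

\section{Existence of Improvisers}\label{sec:existence}

\subsection{Graded Widths and Realizability}

Say that $\sigma$ \emph{carries} the \emph{mass} $x\ge0$ in a set of plays $X$ if
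\[
x\,r_\sigma(\pi)\,\nu(\pi)\le\ind{\pi\in X}\qquad\text{for every play }\pi .
\]
For each play some adversary has $r_\tau(\pi)=1$.
So the hard and randomness constraints say precisely that $\sigma$ carries $1/\rho$ in $I$.

\begin{definition}
The \emph{width} $W(X)$ is the largest mass that some strategy carries in $X$.
The \emph{profile} $E(x)$ is $x$ times the least error of a strategy carrying $x$ in $I$, or $+\infty$ if there is none.
For $t\in[0,1]$, the \emph{graded width} $W_t$ is the largest maximizer of $tx-E(x)$.
\end{definition}

\begin{lemma}\label{lem:profile}
$E(x)$ is the value of a linear program of size polynomial in the number of histories and the size of the arena, and an optimal solution gives an optimal strategy.
The function $E$ is finite exactly on $[0,W(I)]$.
There it is convex and piecewise linear with slopes in $[0,1]$, and it vanishes exactly on $[0,W(A)]$.
\end{lemma}
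\begin{proof}[sketch]
Write strategies in the sequence form of Koller, Megiddo, and von Stengel \cite{kms}, scaled by $x$.
A feasible solution can be increased coordinatewise to any mass up to $W(I)$, which bounds the slopes. \qed
\end{proof}

Thus $W_t$ is the mass that can be carried before the marginal risk of leaving $A$ exceeds $t$.
In particular $W_0=W(A)$ and $W_1=W(I)$.

\begin{theorem}\label{thm:main}
For an RCI instance $\C$ on any arena, these statements are equivalent:
\begin{enumerate}
\item[(1)] $\C$ is realizable.
\item[(2)] $W(I)\ge1/\rho$ and $\int_0^1\min(W_t,1/\rho)\,dt\ge(1-\epsilon)/\rho$.
\item[(3)] $\C$ has an improviser.
\end{enumerate}
\end{theorem}

In the games of \cite{rci} we will see that $W_t=W(A)$ for all $t<1$, so that (2) becomes \eqref{eq:fs}.

\begin{runningexample}
The safe, windy, and slow moves carry masses $1$, $2$, and $1$ at risks $0$, $1/2$, and $1$.
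So $W_t=1$ for $t<1/2$, $W_t=3$ for $1/2\le t<1$, and $W_1=4$.
With $\rho=1/2$ the integral is $3/2$, and (2) holds iff $\epsilon\ge1/4$.
\end{runningexample}

\subsection{Improviser Construction}

In an observable arena each history $h$ starts a subgame, with its own widths $W(X|h)$ and profile $E_h$.
Lemma~\ref{lem:profile} applies to these as well.
A \emph{split} of $x$ at $h$ is a family of numbers $x_u\ge0$, one for each of our moves, with sum $x$.

\begin{lemma}\label{lem:rec}
Let the arena be observable.
For a play $\pi$ we have $W(X|\pi)=\ind{\pi\in X}$, and $E_\pi(x)=x\,\ind{\pi\notin A}$ on $[0,\ind{\pi\in I}]$.
For $|h|<n$,
\begin{align}
W(X|h)&=\sum_u C_X(h,u),\quad\text{where } C_X(h,u)=\min_{v}\min_{a\in N(h,u,v)}\frac{W(X|ha)}{p(a|h)},\label{eq:width}\\
E_h(x)&=\min_{\text{splits of }x}\ \max_v\ \sum_u\sum_{a\in N(h,u,v)}E_{ha}\bigl(p(a|h)\,x_u\bigr).\label{eq:rec}
\end{align}
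\end{lemma}
\begin{proof}
The statements about plays are immediate.
A strategy of either player from $h$ consists of a distribution on first moves and a freely chosen strategy from each $ha$.
Put $x_u=x\,\sigma(h,u)$.
Then $\sigma$ carries $x$ iff, for every next letter $a=(u,v,q')$, its continuation from $ha$ carries $p(a|h)x_u$.
This gives \eqref{eq:width}.
Moreover, $x$ times the error of $\sigma$ is the maximum over $v$ of the sum, over $u$ and $a\in N(h,u,v)$, of $p(a|h)x_u$ times the error from $ha$.
Optimizing each continuation separately gives \eqref{eq:rec}. \qed
\end{proof}

On deterministic turn-based arenas, \eqref{eq:width} is the sum--min recursion of \cite{rci}, so the two notions of width agree.
Equation~\eqref{eq:rec} is in the spirit of the recursions on Pareto sets used for multi-objective games \cite{multi}.
Its proof shows that Algorithm~\ref{alg} has error $\eopt$ whenever $W(I)\ge1/\rho$.

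\begin{algorithm}[tb]
\caption{an optimal strategy for observable arenas}\label{alg}
\begin{algorithmic}[1]
\State $x\gets1/\rho$, $h\gets\lambda$
\While{$|h|<n$}
\State find a split $(x_u)$ of $x$ attaining the minimum in \eqref{eq:rec}
\State play $u$ with probability $x_u/x$ and observe the resulting letter $a$
\State $x\gets p(a|h)\,x_u$, $h\gets ha$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:main}]
By definition, $\C$ is realizable iff $W(I)\ge1/\rho$ and $\rho E(1/\rho)\le\epsilon$.
By Lemma~\ref{lem:profile}, for $x\le W(I)$ the set of $y\in[0,x]$ with $E'(y)>t$ has measure $(x-W_t)_+$.
Hence
\[
E(x)=\int_0^xE'(y)\,dy=\int_0^1(x-W_t)_+\,dt=x-\int_0^1\min(W_t,x)\,dt .
\]
Taking $x=1/\rho$ shows that (1) and (2) are equivalent.
If they hold, the linear program of Lemma~\ref{lem:profile} has a rational optimal solution, and the corresponding strategy can be sampled in finite expected time.
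This gives (3), which trivially implies (1). \qed
\end{proof}

\section{Generic Improvisers}\label{sec:generic}

The linear program already yields an algorithm, which Sec.~\ref{sec:concurrent} will show to be optimal up to polynomial-time reductions.

\begin{theorem}\label{thm:exp}
RCI with PSA specifications on arbitrary arenas has an exponential-time improvisation scheme.
\end{theorem}
\begin{proof}
Test every play against $\mathcal H$ and $\mathcal S$, write down the program of Lemma~\ref{lem:profile} for $x=1/\rho$, and solve it in time polynomial in its size.
The improviser looks up its probabilities in the solution. \qed
\end{proof}

For observable arenas we can do much better by giving up a small factor in the error, and nothing in the other two constraints.

\begin{theorem}\label{thm:fptas}
Let $\C$ have an observable arena, and let $1/\delta$ be a positive integer.
One can decide whether $W(I)\ge1/\rho$, and if so compute a number $\epsilon'\in[\eopt,(1+\delta)\eopt]$ and an improviser that meets the hard and randomness constraints with error at most $\epsilon'$.
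The scheme and the improviser can be made to use
\begin{enumerate}
\item[(1)] time polynomial in $|\C|$ and $1/\delta$, for DFA specifications;
\item[(2)] space polynomial in $|\C|$ and $\log(1/\delta)$, for PSA specifications.
\end{enumerate}
\end{theorem}
\begin{proof}[sketch]
Compute the widths exactly, and replace each profile by a convex upper bound with the same domain and few pieces.
Exact domains preserve the hard and randomness constraints.
Since $\eopt$ is either zero or at least $2^{-\mathrm{poly}(|\C|)}$, the small additive losses can be absorbed into $\delta$. \qed
\end{proof}

The way we thin out convex functions comes from the approximation-set method for stochastic dynamic programs with a scalar state; see Halman and Nannicini \cite{hn}.

\begin{remark}\label{rem:partial}
Part (1) cannot extend to all arenas unless $\mathsf P=\PSPACE$, by the idea of Papadimitriou and Tsitsiklis \cite{pt}.
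Given a quantified Boolean formula with a CNF matrix, let chance pick a clause in secret, and let the players then assign the variables in public.
Let $I$ contain all plays, let $A$ contain those satisfying the secret clause, and put $\rho=1$.
Then $\eopt=0$ iff the formula is true.
\end{remark}

\section{Turn-Based Games and MDPs}\label{sec:turn}

\subsection{An Exact Scheme}

Let $d$ be the least common denominator of the transition probabilities, and let $k$ be the largest number of transitions of probability less than $1$ in a play.
We call $D=d^k$ the \emph{granularity} of the instance.

\begin{theorem}\label{thm:turn}
On a turn-based arena all slopes of $E$ are multiples of $1/D$.
Hence $\C$ is realizable iff
\[
W(I)\ge\frac1\rho\qquad\text{and}\qquad\frac1D\sum_{j=0}^{D-1}\min\Bigl(W_{j/D},\frac1\rho\Bigr)\ge\frac{1-\epsilon}\rho .
\]
For such arenas there is an improvisation scheme taking time polynomial in $|\C|$ and $D$ for DFA specifications, and one taking space polynomial in $|\C|$ for PSA specifications.
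\end{theorem}
\begin{proof}[sketch]
Here \eqref{eq:rec} decomposes into merges, maxima, and averages over chance moves, and only the averages create new slopes.
A profile is therefore described by $D+1$ graded widths.
These can be exponentially long, but their bits can be recomputed on demand. \qed
\end{proof}

The case $D=1$ recovers the realizability theorem of \cite{rci} and both of its schemes.

\subsection{Hardness}

Our lower bounds go through circuits whose nodes denote convex piecewise linear functions on intervals $[0,w]$, vanishing at $0$.
An \emph{input} is a function $x\mapsto cx$ on $[0,w]$, with $c$ and $w$ rational.
The gates are the \emph{sum} $f+g$, the \emph{merge} $f\mrg g$, and the \emph{matrix gate}
\[
f(x)=\min_{\text{splits of }x}\ \max_v\ \sum_uf_{uv}(x_u).
\]
\emph{Circuit evaluation} asks whether $f(X)\le\theta$, given a node $f$, a rational $X>0$ in its domain, and a rational $\theta$.

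\begin{lemma}\label{lem:circuit}
Circuit evaluation reduces in polynomial time to RCI with DFA specifications on deterministic observable arenas.
Without matrix gates, it also reduces to RCI with DFA specifications on MDPs whose only chance moves are fair coins.

In the latter case, suppose that $X$ and all input parameters are integers, that the circuit has depth $\ell$, and that $2^b$ bounds all $|c|$ and all domain lengths.
Then the instance has $n=O(\ell+b)$, $\rho=1/(2^nX)$, and $\eopt=1/2+\rho f(X)$.
\end{lemma}
\begin{proof}[sketch]
A node $f$ becomes a state whose profile, with $i$ rounds left, is $x/2+f(2^{-i}x)$.
A coin toss adds functions and our choice of move merges them. \qed
\end{proof}

Finite-horizon MDPs with DFA specifications and $\rho=1$ are solved in polynomial time by backward induction.
The next theorem therefore isolates the cost of the randomness requirement.

\begin{theorem}\label{thm:pspace}
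With DFA specifications, realizability is \PSPACE-complete for turn-based arenas, and already for MDPs with fair coins.
On these MDPs it is also \PSPACE-hard to approximate $\eopt$ within a factor $1+\delta$ when $\delta$ is given in binary.
Under ETH, no algorithm decides realizability in time $D^{o(1)}\mathrm{poly}(|\C|)$, and none gives such an approximation in time $(1/\delta)^{o(1)}\mathrm{poly}(|\C|)$.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:turn}.
For hardness, take a formula $Q_{k-1}b_{k-1}\cdots Q_0b_0\,\chi$, where $\chi$ is a CNF with $m\ge1$ clauses.
Put $M=2^k$, and read $j\in\{0,\dots,M-1\}$ as the assignment given by its bits, with $b_0$ least significant.
Let $\varphi_0(j)$ be the number of clauses that $j$ falsifies.
We store tables like $\varphi_0$ in the slopes of convex functions.

\emph{Encoding.}
For $\varphi\colon\{0,\dots,L-1\}\to\{0,\dots,K\}$, let $\langle\varphi,K\rangle$ be the function on $[0,L]$ with slope $Kj+\varphi(j)$ on $[j,j+1]$.
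It is convex.
Write $R_{K,L}$ for the case $\varphi=0$.
When $L$ is a power of two we obtain it from $R_{K,1}=0$ by doubling: $R_{K,2L}=R_{K,L}\mrg(R_{K,L}+KLx)$.

For a fixed clause, let $S_i$ encode, with $K=1$ and $L=2^i$, the indicator that $b_0,\dots,b_{i-1}$ satisfy none of its literals.
Then $S_0$ is $x$ on $[0,1]$, and $S_{i+1}=T_0\mrg(T_1+2^ix)$.
Here $T_z=R_{1,2^i}$ if $b_i=z$ satisfies the clause, and $T_z=S_i$ otherwise.
Summing $S_k$ over the clauses gives $\langle\varphi_0,m\rangle$.

We can also shift a table.
If $t$ is a power of two, the restriction to $[0,L]$ of $R_{K,t}\mrg(\langle\varphi,K\rangle+Ktx)$ encodes $j\mapsto\varphi(j-t)$, where $\varphi$ is zero on negative arguments.
Restriction is a sum with a zero input.

\emph{Quantifiers.}
Suppose we have $\langle\varphi_i,K\rangle$ of length $L=s_iM$, starting from $s_0=1$.
Let $\psi$ be $\varphi_i$ shifted by $s_i2^i$.
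If $Q_i=\forall$, add the two encodings.
This gives $\langle\varphi_{i+1},2K\rangle$ with $\varphi_{i+1}=\varphi_i+\psi$, and we put $s_{i+1}=s_i$.
If $Q_i=\exists$, merge them.
The slopes of the result are $K\lfloor l/2\rfloor+\varphi_{i+1}(l)$ for $0\le l<2L$, where
\[
\varphi_{i+1}(2j)=\min(\varphi_i(j),\psi(j)),\qquad\varphi_{i+1}(2j+1)=\max(\varphi_i(j),\psi(j)).
\]
Adding $R_{K,L}\mrg(R_{K,L}+Kx)$, whose slopes are $K\lceil l/2\rceil$, gives $\langle\varphi_{i+1},K\rangle$.
In this case we put $s_{i+1}=2s_i$.

\emph{Reading the answer.}
For integers $j<M$, let $a_i(j)=\varphi_i(s_ij)$ and $P_i(j)=\sum_{0\le l<s_ij}\varphi_i(l)$.
Then $a_{i+1}(j)$ is the sum (for $\forall$) or the minimum (for $\exists$) of $a_i(j)$ and $a_i(j-2^i)$.
By induction, if the lowest $i$ bits of $j$ are all $1$, then $a_i(j)=0$ iff $Q_{i-1}b_{i-1}\cdots Q_0b_0\,\chi$ holds under the remaining bits of $j$.
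So $a_k(M-1)=0$ iff the formula is true.

For either quantifier we have $P_{i+1}(j)=P_i(j)+P_i(j-2^i)$, because a minimum plus a maximum is the sum.
Hence
\[
P_k(M-1)=\sum_{j=0}^{M-1}P_0(j)=\sum_{l=0}^{M-1}(M-1-l)\,\varphi_0(l).
\]
This is computable in polynomial time, since each clause contributes the sum of an affine function over a subcube.
Let $f=\langle\varphi_k,K\rangle$ be the final node, and put $J=s_k(M-1)$.
Then
\[
f(J+1)=\theta+a_k(M-1),\qquad\text{where }\theta=KJ(J+1)/2+P_k(M-1).
\]
Thus $f(J+1)\le\theta$ iff the formula is true, and Lemma~\ref{lem:circuit} gives \PSPACE-hardness.

The circuit has depth $O(k+m)$, and its parameters are integers of $O(k+m)$ bits.
So $D\le2^n=2^{O(k+m)}$ and $1/\rho=2^{O(k+m)}$.
Also $\eopt$ equals $1/2+\rho\theta$ if the formula is true, and is larger by at least $\rho$ if it is false.
An approximation with $\delta=\rho/2$ tells these cases apart.
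The claims under ETH follow by taking all quantifiers existential. \qed
\end{proof}

\section{Concurrent Games}\label{sec:concurrent}

Simultaneous moves supply matrix gates.
We show that these can compose functions, and so iterate a map exponentially many times.

A \emph{program} is a list of functions on $[-1,1]$, each defined by an equation
\begin{equation}\label{eq:program}
g(x)=\min_{y\in[-1,1]}\ \max_v\ R_v(x,y).
\end{equation}
Each of the finitely many $R_v$ is a rational affine function of $(x,y)$ plus a sum of \emph{terms} $g'(x)$ or $g'(y)$, with $g'$ earlier in the list.
All functions of a program are convex.

\begin{lemma}\label{lem:program}
Deciding whether $g(x^*)\le\theta$, for a function $g$ of a given program and rationals $x^*\in[-1,1]$ and $\theta$, reduces in polynomial time to circuit evaluation.
\end{lemma}
\begin{proof}[sketch]
Use one matrix gate per equation, with one of our moves for each term.
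Extra adversary moves penalize any split that does not give each term its intended argument. \qed
\end{proof}

Programs can \emph{scale} by very small numbers.
If $0\le s\le1$, and the program contains $y\mapsto sy$ and a function $g$ with $|g|\le1$, then we may append
\begin{equation}\label{eq:scale}
s\,g(x)=\min_{y\in[-1,1]}\max\bigl(sy,\ sy+g(x)-y\bigr).
\end{equation}
The identity holds because the minimum is attained at $y=g(x)$.
Taking $g(x)=sx$ squares the factor, so $j$ steps take us from the factor $s$ to $s^{2^j}$.

The transition map of a machine is not convex, so we will hide it in a small perturbation of a parabola.
The perturbation is chosen so that the unwanted terms telescope under composition.
A similar telescoping underlies Yarotsky's approximation of $x^2$ by iterated tent maps \cite{yarotsky}.
Simulating machines by piecewise affine maps is classical \cite{moore}.

\begin{theorem}\label{thm:exptime}
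With DFA specifications, realizability is \EXPTIME-complete for arbitrary arenas, and already for deterministic observable ones.
In particular, these have no polynomial-time improvisation scheme.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{thm:exp}, and the last sentence follows from hardness by the time hierarchy theorem.
By Lemmas~\ref{lem:circuit} and~\ref{lem:program}, it suffices to reduce each language in \EXPTIME{} to evaluating a program.

\emph{Machines.}
We use machines with a circular tape, like the clockwise machines of \cite{nw}.
States and tape symbols are integers counted from $0$, and there are $r\ge2$ symbols.
A step takes a configuration $(q;a_1\cdots a_L)$ to $(q';a_2\cdots a_La')$, where $(q',a')$ is a function of $(q,a_1)$.
By buffering one cell in its state, such a machine simulates at least one step of a Turing machine per revolution of the tape.
Let $0$ be the blank symbol.
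On acceptance, let the machine write a marker, erase the tape up to and including the marker, and enter state $0$.
This state is entered in no other way, and $(0;0^L)$ is a fixed point.

Thus, from an input, we can compute polynomially bounded integers $k,m\ge1$ and an initial configuration of length $L=2^k$, blank beyond a polynomially long prefix.
The configuration after $2^m$ steps is $(0;0^L)$ iff the input is accepted.

\emph{Codes.}
Let $R$ be the number of pairs $(q,a)$, and put $B=16R$.
A configuration has \emph{head digit} $d=a_1+rq\in\{0,\dots,R-1\}$ and \emph{code}
\[
x=dB^{-1}+\sum_{i=2}^La_iB^{-i}\in[0,1/16).
\]
The code of its successor is $T(x)=Bx-c_d$, where
\[
c_d=d-rq'B^{-1}-a'B^{-L}\in(d-1/16,\ d].
\]
Let $T_j$ be the $2^j$-fold iterate of $T$, and let $s_j=B^{-2^{j+1}}$, so that $s_{j+1}=s_j^2$.
We construct functions $g_j^+$ and $g_j^-$ that are $\frac18$-Lipschitz on $[-1,1]$ and satisfy
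\begin{equation}\label{eq:inv}
g_j^\pm(x)=x^2-s_jT_j(x)^2\pm\tfrac12s_jT_j(x)\qquad\text{for every code }x .
\end{equation}
Since $0$ is a code fixed by $T$, these properties imply $g_j^\pm(0)=0$ and $|g_j^\pm|\le1/8$.

\emph{One step.}
Define
\[
g_0^\pm(x)=\max_{0\le d<R}\Bigl[x^2-s_0(Bx-c_d)^2\pm\tfrac12s_0(Bx-c_d)\Bigr].
\]
As $s_0=B^{-2}$, each bracket is affine in $x$.
Its slope is $(2c_d\pm\frac12)/B$, which is at most $1/8$ in absolute value.
The maximum is attained by the $d$ that minimizes $|Bx-c_d\mp\frac14|$.
When $x$ is a code, this quantity is at most $5/16$ for its head digit.
It is at least $10/16$ for every other digit, because distinct $c_d$ differ by at least $15/16$.
So \eqref{eq:inv} holds for $j=0$.

To put $g_0^\pm$ in a short program, write $c_d=c-a't$ with $t=B^{-L}$.
The bracket for $d$ is an affine function with coefficients of constant size, plus
\[
t\cdot s_0a'\bigl(2c\pm\tfrac12-2Bx\bigr)+t^2\cdot(-s_0a'^2).
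\]
The functions multiplying $t$ and $t^2$ are affine and bounded by $1$ on $[-1,1]$.
So both products are obtained by $O(k)$ applications of \eqref{eq:scale}.

\emph{Doubling.}
Define
\[
g_{j+1}^\pm(x)=\min_{y\in[-1,1]}\Bigl[s_jg_j^\pm(y)+\max\bigl(g_j^+(x)-\tfrac12s_jy,\ g_j^-(x)+\tfrac12s_jy\bigr)\Bigr].
\]
After using \eqref{eq:scale} to append the multiples of $s_j$, this has the form \eqref{eq:program}.
The variable $x$ occurs only through $g_j^+$ and $g_j^-$, so the new functions are again $\frac18$-Lipschitz.
Let $x$ be a code and put $z=T_j(x)$.
By \eqref{eq:inv}, the bracket equals
\[
x^2-s_jz^2+s_j\bigl(g_j^\pm(y)+\tfrac12|z-y|\bigr).
\]
Since $g_j^\pm$ is $\frac18$-Lipschitz, the minimum is attained at $y=z$.
As $z$ is also a code, \eqref{eq:inv} gives
\[
g_{j+1}^\pm(x)=x^2-s_jz^2+s_j\bigl(z^2-s_jT_j(z)^2\pm\tfrac12s_jT_j(z)\bigr).
\]
The terms in $z^2$ cancel, which leaves \eqref{eq:inv} for $j+1$.

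Finally, the initial code $x^*$ has polynomially many bits.
With $z=T_m(x^*)\in[0,1/16)$ we have $g_m^+(x^*)=(x^*)^2+s_mz(\frac12-z)$.
So $g_m^+(x^*)\le(x^*)^2$ iff $z=0$, that is, iff the input is accepted. \qed
\end{proof}

\begin{remark}
One may prefer to bound $r_\sigma(\pi)$ instead of $P_{\sigma,\tau}(\pi)$, so that the controller gets no credit for the environment's coins.
Theorems~\ref{thm:pspace} and~\ref{thm:exptime} give the same lower bounds for that variant, since all plays in each of our reductions have the same value of $\nu$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We extended the width criterion of \cite{rci} to games with chance, simultaneous moves, and hidden information, and classified the complexity of deciding it.
Table~\ref{tab} collects the results for DFA specifications.
The polynomial-space and exponential-time upper bounds hold for all PSA specifications.

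\begin{table}[tb]
\caption{RCI with DFA specifications. The last two columns concern error at most $(1+\delta)\eopt$. A class name alone means that the problem is hard for the class and has a matching scheme.}\label{tab}
\centering
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c|c}
Arenas & exact & $1/\delta$ in binary & $1/\delta$ in unary\\\hline\hline
deterministic turn-based \cite{rci} & poly-time & poly-time & poly-time\\
MDPs; all turn-based & \PSPACE & \PSPACE & poly-time\\
observable, even if deterministic & \EXPTIME & \PSPACE & poly-time\\
arbitrary & \EXPTIME & \PSPACE-hard & \PSPACE-hard
\end{tabular}
\end{table}

The entries in the third row use the fact that Lemma~\ref{lem:circuit} also turns the MDPs of Theorem~\ref{thm:pspace} into deterministic arenas with the same profile.
For approximation under partial observation we have given only the lower bound of Remark~\ref{rem:partial} and the upper bound of Theorem~\ref{thm:exp}.
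It would also be useful to learn how many pieces the profiles of real planning problems have, since this governs the cost of running Algorithm~\ref{alg} exactly.

\appendix
\section{Detailed Proofs}\label{app}

We often use the bound $W(I|h)\le|\Sigma|^n$.
It holds because a strategy carrying $x>0$ gives each play probability at most $1/x$.

\begin{proof}[of Lemma~\ref{lem:profile}]
A \emph{flow of mass $x$} assigns nonnegative numbers $m(s)$ and $m(s,u)$ to our views $s$ and moves $u$, subject to three conditions:
$m(\lambda)=x$; $\sum_um(s,u)=m(s)$ for $|s|<n$; and $m(so)=m(s,u)$ whenever the observation $o$ records the move $u$.
A strategy gives a flow by $m(o_1(h))=x\,r_\sigma(h)$.
Every flow arises this way, from $\sigma(s,u)=m(s,u)/m(s)$, with arbitrary choices where $m(s)=0$.
The strategy carries $x$ in $I$ iff the flow is \emph{feasible}, meaning that $\nu(\pi)m(o_1(\pi))\le\ind{\pi\in I}$ for all plays $\pi$.

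Call $x$ times the error of the strategy the \emph{loss} of the flow:
\[
\max_\tau\sum_{\pi\notin A}r_\tau(\pi)\,\nu(\pi)\,m(o_1(\pi)).
\]
By backward induction on the adversary's views $t$, the loss is $\ell(\lambda)$, where
\[
\ell(t)=\sum_{\pi\notin A,\ o_2(\pi)=t}\nu(\pi)m(o_1(\pi))\quad(|t|=n),\qquad
\ell(t)=\max_v\sum_{o\text{ records }v}\ell(to)\quad(|t|<n).
\]
Replace each maximum by inequalities, and minimize $\ell(\lambda)$ over feasible flows.
This is a linear program with value $E(x)$, in which $x$ occurs only on the right-hand side.
So $E$ is convex and piecewise linear on its domain, which is $[0,W(I)]$ since flows can be scaled down.
The loss is zero iff $m(o_1(\pi))=0$ for all $\pi\notin A$, so $E$ vanishes exactly on $[0,W(A)]$.
As $E\ge0$ and $E(0)=0$, its slopes are nonnegative.

For the upper bound on slopes, define capacities on our views.
For $|s|=n$, let $c(s)$ be the least value of $\ind{\pi\in I}/\nu(\pi)$ over plays with view $s$.
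For $|s|<n$, let $c(s)=\sum_uc(s,u)$, where $c(s,u)$ is the least $c(so)$ over observations $o$ recording $u$.
By backward induction, a flow is feasible iff $m\le c$ everywhere.
Let $m$ be feasible of mass $x$, and let $x\le x'\le W(I)$; note that $W(I)\le c(\lambda)$.
Working down from $\lambda$, we can choose a flow $m'$ of mass $x'$ with $m\le m'\le c$.
Then $m'-m$ is a flow of mass $x'-x$, so its loss is at most $x'-x$.
Loss is subadditive, so $E(x')\le E(x)+x'-x$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fptas}]
We first prove (1).
Everything computed for $h$ will depend only on $|h|$ and the current states of the arena and the two DFAs, so there are polynomially many subproblems.
Let $b=|\Sigma|$.
If $\Pi$ is the product of the numerators of the positive transition probabilities, then by \eqref{eq:width} all widths are multiples of $\Pi^{-n}$.
So we can compute them exactly, and test whether $W(I)\ge1/\rho$.
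If $W(A)\ge1/\rho$, then splitting in proportion to $C_A(h,u)$ carries $1/\rho$ in $A$, and we return $\epsilon'=0$.
Assume from now on that $W(A)<1/\rho\le W(I)$.

\emph{A lower bound.}
Let $\beta$ be the least positive transition probability divided by $b$.
We claim that $E_h(x)\ge\beta^i(x-W(A|h))_+$ when $i$ rounds remain.
This is clear for $i=0$.
For $i>0$ and $x>W(A|h)$, every split has a move $u$ with $x_u-C_A(h,u)\ge(x-W(A|h))/b$.
Take $v$ and $a$ attaining the minimum that defines $C_A(h,u)$.
By induction,
\[
E_{ha}(p(a|h)x_u)\ge\beta^{i-1}p(a|h)\bigl(x_u-C_A(h,u)\bigr),
\]
and the claim follows from \eqref{eq:rec}.
Hence $E(1/\rho)\ge\mu$, where $\mu=\beta^n(1/\rho-W(A))$ is positive and has polynomially many bits.

\emph{Approximate profiles.}
Put $\gamma=\delta/(4n)$ and $\eta=\delta\mu/(2(5b)^n)$, so that $(1+\gamma)^n\le1+\delta/2\le2$.
For $h$ with $i$ rounds remaining, we construct a convex, nondecreasing, piecewise linear function $F_h$ with domain $[0,W(I|h)]$ such that
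\begin{equation}\label{eq:approx}
E_h\le F_h\le(1+\gamma)^iE_h+(5b)^i\eta .
\end{equation}
For plays take $F_h=E_h$.
Otherwise let $G_h$ be the right side of \eqref{eq:rec} with each $E_{ha}$ replaced by $F_{ha}$.
It is convex and nondecreasing, has the required domain, and can be evaluated by linear programming.
It satisfies
\[
E_h\le G_h\le(1+\gamma)^{i-1}E_h+b(5b)^{i-1}\eta .
\]
Divide the domain by equally spaced points $z_0,\dots,z_L$, including its endpoints, with spacing at most $\eta$ and with $L$ of polynomially many bits.
Let $y_l$ be the least number of the form $\eta(1+\gamma)^j$, with $j\ge0$ an integer, that is at least $G_h(z_l)$.
Let $F_h$ be the lower convex envelope of the points $(z_l,y_l)$.

Then $F_h$ is nondecreasing, and $F_h\ge G_h$ by convexity of $G_h$.
For $x$ in the domain, let $z_l$ be the first grid point with $z_l\ge x$.
Since $E_h$ is $1$-Lipschitz,
\[
F_h(x)\le y_l\le(1+\gamma)G_h(z_l)+\eta\le(1+\gamma)^iE_h(x)+\bigl(3+2b(5b)^{i-1}\bigr)\eta .
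\]
This proves \eqref{eq:approx}.

The $y_l$ are nondecreasing and take polynomially many values, each with polynomially many bits.
Binary search finds the first and last index with each value, and these points determine $F_h$.
So all the $F_h$ are computable in time polynomial in $|\C|$ and $1/\delta$.
Put $\epsilon'=\rho F_\lambda(1/\rho)$.
By \eqref{eq:approx},
\[
\eopt\le\epsilon'\le(1+\delta/2)\eopt+\rho\delta\mu/2\le(1+\delta)\eopt .
\]

\emph{The improviser.}
Run Algorithm~\ref{alg} with splits attaining $G_h(x)$.
By backward induction, the strategy from $h$ carries its mass $x$ in $I$, and $x$ times its error is at most $G_h(x)\le F_h(x)$.
We take each split from an optimal vertex of the linear program for $G_h(x)$.
Such a vertex is an affine function of $x$, with coefficients determined by a basis of a program that is otherwise independent of $x$.
So the bit length of the mass grows only additively from round to round, and the improviser takes polynomial expected time.

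For (2), compute widths by depth-first recursion, and let $y_l$ be $G_h(z_l)$ rounded up to a multiple of $\eta$.
The estimates above still hold, and every vertex of $F_h$ has bit length polynomial in $|\C|$ and $\log(1/\delta)$.
The program for $G_h(x)$ now has polynomially many variables and exponentially many constraints.
Given access to the values $y_l$ of the successors of $h$, we can enumerate these constraints in polynomial space and solve the program by trying all bases.
The recursion has depth $n$, so the total space is polynomial. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:turn}]
Put $Y_{huv}(x)=\sum_{a\in N(h,u,v)}E_{ha}(p(a|h)x)$.
By \eqref{eq:rec}, $E_h$ is the merge of these functions over $u$ if the adversary has one move, and their maximum over $v$ if we have one move.
Neither operation creates new slopes.
A slope of $Y_{huv}$ is a sum over $a$ of $p(a|h)$ times a slope of $E_{ha}$.
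By induction, if at most $k'$ random transitions can follow $h$, then all slopes of $E_h$ and $Y_{huv}$ are multiples of $d^{-k'}$.
So $W_t$ is constant on each interval $[j/D,(j+1)/D)$, and Theorem~\ref{thm:main} gives the criterion.

\emph{Computing profiles.}
Represent each such function $F$ by $(w_0,\dots,w_D)$, where $w_j$ is the largest maximizer of $jx/D-F(x)$.
On its domain $[0,w_D]$,
\[
F(x)=\max_{0\le j\le D}\frac1D\Bigl(jx-\sum_{l<j}w_l\Bigr).
\]
A merge adds these vectors.
For the other two operations, we list candidates that include all breakpoints and endpoints of the result.
We then evaluate the result at each candidate and read off the maximizers.
For $Y_{huv}$, the candidates are $0$ and the numbers $w_j/p(a|h)$ from the successors.
For a maximum, they are $0$, the $w_j$ of the arguments, and the crossings of any two of the displayed lines with different slopes.

If the arguments' entries are multiples of $1/M$, then the result's entries are multiples of $1/(M\cdot D!)$.
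Indeed, a crossing divides by an integer at most $D$, and a probability $p<1$ has numerator at most $d\le D$.
So all entries are multiples of $(D!)^{-2n}$, and they are at most $|\Sigma|^n$.
Their length is thus polynomial in $|\C|$ and $D$.

\emph{Computing splits.}
Suppose that the adversary has only one move at $h$, and let $w_j(u)$ be the vector of $Y_{huv}$.
Given $x$, find the least $j$ with $\sum_uw_j(u)\ge x$.
Give each move the mass $w_{j-1}(u)$, where $w_{-1}(u)=0$.
Then distribute the remainder greedily, subject to $x_u\le w_j(u)$.
This split is optimal, because $j/D$ is a subgradient of every $Y_{huv}$ at $x_u$.
All masses in Algorithm~\ref{alg} then have a common denominator, namely $d^n(D!)^{2n}$ times the numerator of $\rho$.
For DFAs there are polynomially many distinct profiles to compute, which proves the time bound.

\emph{Polynomial space.}
Since $D\le2^{\mathrm{poly}(|\C|)}$, the table of vectors for all histories of one length has at most exponential size.
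The table for length $n$ is produced by membership tests.
Each further table is obtained from the previous one by a fixed sequence of comparisons, iterated sums, iterated products, and divisions of integers.
The same holds for each successive mass and split along a given history.
These operations take space logarithmic in the size of their input \cite{hab}.
We compose the $O(n)$ stages by recomputing intermediate bits whenever they are needed.
In this way any bit of any graded width or split is obtained in polynomial space, and the criterion can be tested.

To sample a move, write the $x_u$ as integers over their common denominator, and let their sum have $L$ bits.
Generate a uniform $L$-bit integer from the most significant bit down, storing only how it compares so far with each partial sum of the $x_u$.
Restart if it is at least the total, which happens with probability at most $1/2$.
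Otherwise the comparisons identify a move with the required distribution. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:circuit}]
Replacing every function $f(x)$ by $\alpha f(x/\beta)$, with $\alpha,\beta>0$, commutes with all gates.
So we may assume that $X$ and all input parameters are integers.
Choose $b$ so that $2^b$ bounds all $|c|$ and all domain lengths; it is polynomially bounded.
Let $Z$ be the zero input on $[0,2^b]$.
By inserting gates $f+Z$ and using $Z$ as a dummy argument, we may assume that the circuit is layered, with all inputs at the bottom, and that every gate has the form
\[
f(x)=\min_{\text{splits of }x}\ \max_v\ \sum_u\bigl(f_{uv0}(x_u)+f_{uv1}(x_u)\bigr).
\]
Sums and merges need only one value of $v$.

We build a state for each node $f$, entered with a fixed number $i$ of rounds remaining, whose profile is
\begin{equation}\label{eq:sim}
x/2+f(2^{-i}x).
\end{equation}
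Every round will contain a fair coin toss, whose outcome is recorded in the next state.

An input $cx$ on $[0,w]$ takes $i=b+1$ rounds, in each of which we choose one bit.
The play is in $I$ iff our bits spell a number less than $w$.
It is in $A$ iff in addition the coins spell a number at least $2^b+c$.
The arena makes both comparisons using $O(b)$ states, so $\mathcal H$ and $\mathcal S$ need only inspect the final state.
The width is $2^iw$, and every strategy that stays in $I$ has error $1/2+2^{-i}c$.
This is \eqref{eq:sim}.

At a gate, the players choose $u$ and $v$, and the coin $z$ leads to the state for $f_{uvz}$.
If these states have $i$ rounds remaining, then the sum in \eqref{eq:rec} is
\[
\sum_u\sum_{z\in\{0,1\}}\bigl(x_u/4+f_{uvz}(2^{-i-1}x_u)\bigr).
\]
So \eqref{eq:sim} holds for the gate with $i+1$ rounds remaining.

Start at the output node, with $n$ rounds remaining, and put $\rho=1/(2^nX)$.
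Then $\eopt=\rho E(1/\rho)=1/2+\rho f(X)$, so we take $\epsilon=1/2+\rho\theta$.
If this lies outside $[0,1]$, the answer to the evaluation problem is already determined.
Without matrix gates, the arena is an MDP.

Finally, we remove the coins by the device of Etessami and Yannakakis \cite[Prop.~2.1]{ey}, checking that it preserves profiles.
Replace each toss by an extra round in which both players choose a bit, and use the exclusive or of the two bits as its outcome.
If the two outcomes lead to profiles $E_0$ and $E_1$, the profile at the extra round is
\[
\min_{x_0+x_1=x}\max\bigl(E_0(x_0)+E_1(x_1),\ E_1(x_0)+E_0(x_1)\bigr).
\]
The maximum is at least the average of its two arguments, which by convexity is at least $E_0(x/2)+E_1(x/2)$.
Equality holds at $x_0=x_1$.
This is exactly the profile of the coin toss, so $E$ is unchanged. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:program}]
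For each function $g$ of the program, we construct a circuit node $F$, an integer $\omega\ge2$, and a rational $\kappa$ such that
\[
F(\omega+x)=g(x)-\kappa\qquad\text{for }x\in[-1,1].
\]
The question then becomes whether $F(\omega+x^*)\le\theta-\kappa$.

Let the terms in the definition \eqref{eq:program} of $g$, counted with repetition over all $v$, be $g_1(t_1),\dots,g_k(t_k)$, with each $t_i\in\{x,y\}$.
Let $(F_i,\omega_i,\kappa_i)$ be the data already built for $g_i$.
Let the integer $\Lambda$ bound the Lipschitz constants of the $g_i$ and the absolute values of the coefficients of $y$ in the affine parts.
Since $F_i$ is convex on its whole domain,
\begin{equation}\label{eq:outside}
F_i(\omega_i+z')+\kappa_i\ge g_i(z)-\Lambda|z'-z|\qquad\text{for }z\in[-1,1]\text{ and }z'\ge-\omega_i .
\end{equation}

Our gate splits its argument into $k+2$ parts $X_0,\dots,X_{k+1}$.
Put $\omega_0=k+3$, $\omega_{k+1}=1$, and $\omega=\sum_{i=0}^{k+1}\omega_i$.
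Regard
\[
x=\sum_{i=0}^{k+1}X_i-\omega,\qquad y=X_{k+1}-1,\qquad x_i=X_i-\omega_i\quad(1\le i\le k)
\]
as affine functions of the split.
Let $\tilde R_v$ be $R_v$ with each term $g_i(t_i)$ replaced by $F_i(X_i)+\kappa_i$, and define
\[
\Delta=\max\bigl(0,\ |y|-1,\ |x_1-t_1|,\dots,|x_k-t_k|\bigr),\qquad
\Phi=\max_v\tilde R_v+(2k+1)\Lambda\Delta .
\]

Fix $x\in[-1,1]$.
Let $\bar y$ be the point of $[-1,1]$ nearest to $y$, and let $\bar t_i$ be $t_i$ with $\bar y$ in place of $y$.
Then $|y-\bar y|\le\Delta$ and $|x_i-\bar t_i|\le2\Delta$.
So \eqref{eq:outside} gives $\Phi\ge\max_vR_v(x,\bar y)\ge g(x)$ for every split.
Conversely, take $y$ optimal in \eqref{eq:program} and $x_i=t_i$ for all $i$.
This forces $X_0=\omega_0+x-y-\sum_it_i\ge1$, so it is a valid split, and it has $\Phi=g(x)$.

Now expand $\Phi$ as a maximum of polynomially many expressions.
Each is a constant $c$ plus a sum of functions of the individual $X_i$, and each of these functions is linear or is $F_i$ plus a linear function.
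Let $\kappa$ be the largest of the constants, and replace each $c$ by $-(\kappa-c)\min(X_0,1)$.
This function is a merge of two inputs.
It is at least $c-\kappa$, with equality when $X_0\ge1$.
Take all the linear functions, and this one, on the domain $[0,\omega+1]$.
The resulting expressions define a matrix gate $F$, and the previous paragraph shows that $F(\omega+x)=g(x)-\kappa$.

It remains to bound the numbers involved.
At each equation, the offsets and Lipschitz bounds grow by at most a factor $O(k+1)$, apart from the contribution of the program's own coefficients.
The new $|\kappa|$ is at most $\sum_i|\kappa_i|$ plus a polynomial in $k$, $\Lambda$, $\omega$, and those coefficients.
Every denominator divides the product of the denominators in the program.
So all numbers have polynomially many bits, and the construction takes polynomial time. \qed
\end{proof}

\end{document}
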